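\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\dn}{dn}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\scj}{sc}
\DeclareMathOperator{\am}{am}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Ex}{\mathsf E}
\newcommand{\Dop}{\mathsf D}
\newcommand{\Sop}{\mathsf S}
\newcommand{\FF}{\mathcal F}
\newcommand{\lra}{\leftrightarrow}
\newcommand{\ud}{\mathrm d}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\title{Gibbs measures of the $Z$-invariant Ising model on isoradial graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study Baxter's $Z$-invariant Ising model below its critical temperature, on an arbitrary isoradial graph with bounded angles. Such a model has in general no symmetry and no statistical homogeneity. We prove that its Gibbs measures are nevertheless all mixtures of the plus and minus states, as Aizenman and Higuchi showed for $\ZZ^2$, and we give a finite-volume version with an optimal exponent. We also obtain a necessary and sufficient condition for this conclusion, for planar ferromagnets whose dual correlations decay exponentially.
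\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and results}

\subsection{The Aizenman--Higuchi theorem}

Let $G$ be an infinite, locally finite graph with vertex set $V$ and couplings $J_e>0$. Write $\sigma_B=\prod_{x\in B}\sigma_x$; in particular $\sigma_e=\sigma_x\sigma_{x'}$ for an edge $e=xx'$. Given a finite set $\Lambda\subset V$ and $\eta\in\{\pm1\}^V$, the Ising measure on the configurations equal to $\eta$ outside $\Lambda$ is
\[
 \mu_\Lambda^\eta(\sigma)\propto\exp\Bigl(\sum_{e\cap\Lambda\neq\emptyset}J_e\sigma_e\Bigr).
\]
A \emph{Gibbs measure} is a probability measure on $\{\pm1\}^V$ having the $\mu^\eta_\Lambda$ as conditional laws. As $\Lambda\uparrow V$, the two constant boundary conditions produce extremal Gibbs measures $\mu^+$ and $\mu^-$. Aizenman \cite{Ai80} and Higuchi \cite{Hi81} proved that on $\ZZ^2$, with constant couplings, every Gibbs measure has the form
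\begin{equation}\label{eq:AH}
 \mu=\alpha\mu^++(1-\alpha)\mu^-,\qquad \alpha\in[0,1].
\end{equation}
Thus no distant boundary condition can keep an interface in place. On $\ZZ^3$ this is false at low temperature \cite{Do72}.

The theorem has been extended in several directions. Georgii and Higuchi \cite{GH00} treat other periodic lattices with reflection symmetries. Coquille and Velenik \cite{CV12} show that in a box of size $R$ the identity \eqref{eq:AH} holds on local functions up to an error $R^{-1/2+o(1)}$, and that the exponent $1/2$ cannot be improved. The Potts model on $\ZZ^2$ is handled in \cite{CDIV14} away from criticality, and in \cite{GM23} at all temperatures. On transitive amenable graphs, Raoufi \cite{Ra20} obtains \eqref{eq:AH} for the invariant Gibbs measures.

\subsection{Inhomogeneous planar models}

All these results rely on translations, and planarity alone is not a substitute. Weakening a single row of couplings of $\ZZ^2$ binds the interface to that row \cite{Ab81}. On hyperbolic lattices there are uncountably many extremal states at low temperature \cite{SS90,Ve26}. It is therefore natural to ask which inhomogeneous planar models satisfy \eqref{eq:AH}. We know of no published proof of \eqref{eq:AH} in the ordered phase of a model on an aperiodic tiling, such as Penrose's.

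\subsection{The isoradial setting}

Take a tiling of the plane by rhombi of side $1$, and colour its vertices alternately as primal and dual. The diagonals joining primal vertices form an \emph{isoradial graph} $G$. Let $\overline\theta_e$ be the half-angle of the rhombus of $e$ at the endpoints of $e$. We always assume that the angles are bounded: $\overline\theta_e\in[\varepsilon,\frac\pi2-\varepsilon]$ for some $\varepsilon>0$. Baxter's \emph{$Z$-invariant couplings} \cite{Ba86,BdTR19} are
\begin{equation}\label{eq:J}
 \sinh 2J_e=\scj(\theta_e\vert k),\qquad \theta_e=\tfrac{2K}{\pi}\overline\theta_e .
\end{equation}
Here $k$ is an elliptic modulus, $k'=\sqrt{1-k^2}$, and $K,K'$ are the quarter-periods; see \cite{La89} for Jacobi's functions. The value $k=0$ is critical. We are concerned with the ordered phase $k\in(0,1)$, which on the regular square lattice covers all temperatures below the critical one. Local statistics of this model are computed in \cite{BdTR19}, and its magnetization and spin correlations are studied in \cite{CIM23}. These works deal with the standard infinite-volume states and do not classify the Gibbs measures.

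Our starting point is the work of Boutillier and Raschel \cite{BR22} on a linear analogue of this question. They classify the minimal harmonic functions of a killed random walk on $G$. In place of translations they use the discrete massive exponential functions of \cite{BdTR17}: the Green function is a contour integral of exponentials, and the saddle point of this integral governs ratios of Green functions. We apply this idea to the Green function of the Ising fermions. The relevant ratio turns out to be the analogue of the Na\"im kernel \cite{Na57} of Martin boundary theory.

\subsection{Main results}

Let $g(u,w)$ be the two-point function of the dual Ising model with free boundary conditions. Fix a dual vertex $o$ and set
\begin{equation}\label{eq:Naim}
 \Theta(u,w)=\frac{g(u,w)}{g(u,o)\,g(o,w)}.
\end{equation}
Precise statements of the following results are in Section~\ref{sec:statements}.
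\begin{itemize}
 \item Theorem~\ref{thm:1} establishes \eqref{eq:AH} for every $k\in(0,1)$ and every isoradial graph with bounded angles. The graph need not be periodic, quasicrystalline or asymptotically flat.
 \item Theorem~\ref{thm:2} is a finite-volume version. Its error term is $O(R^{-1/2})$, uniformly in the graph and in the boundary condition.
 \item Theorem~\ref{thm:3} applies to any planar ferromagnet of bounded geometry for which $g$ decays exponentially. It states that \eqref{eq:AH} holds if and only if $\Theta(u,w)\to\infty$ as $u,w\to\infty$.
\end{itemize}
As in \cite{CV12}, the underlying reason is that an interface of length $R$ visits a given point with probability at most of order $R^{-1/2}$. Our proof, however, never isolates a single interface. We apply Green's formula twice, and then only need to know that all long interfaces together occupy $O(R)$ sites of a disc of radius $R$.

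Section~\ref{sec:prelim} introduces contours, spinors and exponential functions. Section~\ref{sec:main} states the theorems and derives them from two propositions. The first of these, on general planar graphs, is proved in Section~\ref{sec:energy}. The second, on isoradial graphs, is proved in Section~\ref{sec:iso}.

\section{Contours, spinors and exponential functions}
\label{sec:prelim}

\subsection{Regular planar models}

Let $G$ be a connected plane graph whose faces are bounded by simple cycles and cover the plane. We call the model \emph{regular} if, for some $M$, all faces have diameter at most $M$, every unit disc meets at most $M$ edges, and $1/M\leq J_e\leq M$. The model \eqref{eq:J} is regular. We place a dual vertex in each face, and identify each edge with its dual edge.

A \emph{corner} $a=(x_a,u_a)$ joins a vertex $x_a$ to the dual vertex $u_a$ of an incident face. The corners are the edges of a graph $G^\diamond$, which has one quadrilateral face for each edge of $G$. In the isoradial case $G^\diamond$ is the rhombus tiling.

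The letters $c,C$ denote positive constants depending only on $M$ and on the constants in \eqref{eq:E} below. In the isoradial case they depend only on $k$ and $\varepsilon$.

\subsection{Contours and clusters}

Call a finite set $\Lambda\subset V$ a \emph{domain} if all components of $G\setminus\Lambda$ are infinite. Let $H$ be the dual graph formed by the edges meeting $\Lambda$, and put $t_e=e^{-2J_e}$. For a finite set $\gamma$ of dual edges, let $\partial\gamma$ be its set of vertices of odd degree. For a set $A$ of dual vertices, let
\[
 Z_A=\sum_{\gamma\subset H,\ \partial\gamma=A}\ \prod_{e\in\gamma}t_e .
\]
The contours of $\sigma$ are $\gamma(\sigma)=\{e\in H:\sigma_e=-1\}$. For a boundary condition $\eta$, the map $\sigma\mapsto\gamma(\sigma)$ is a bijection onto $\{\gamma\subset H:\partial\gamma=A\}$. Here $A=A(\eta)$ consists of faces having a vertex outside $\Lambda$, and $A(+)=\emptyset$. Under $\mu^\eta_\Lambda$, a set $\gamma$ has probability $\prod_{e\in\gamma}t_e/Z_A$.

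Let $\phi_\Lambda$ be the free random-cluster measure on $H$ with cluster weight $2$ and edge weights $2t_e/(1-t_e)$. It represents the dual Ising model, whose couplings satisfy $\tanh J_e^*=t_e$. We refer to \cite{Gr06} for its standard properties. Let $\FF_A$ be the increasing event that every cluster contains an even number of points of $A$. Then
\begin{equation}\label{eq:FK}
 \phi_\Lambda(\FF_A)=Z_A/Z_\emptyset,\qquad g(u,w)=\sup_\Lambda\phi_\Lambda(u\lra w).
\end{equation}
Moreover, sample $\gamma$ with $\partial\gamma=A$ as above, and add each edge $e$ independently with probability $t_e$. The result has law $\phi_\Lambda(\,\cdot\mid\FF_A)$. This follows by counting the $\gamma$ contained in a given configuration, as in \cite{GJ09}.

Our low-temperature hypothesis is
\begin{equation}\label{eq:E}\tag{E}
 g(u,w)\leq Ce^{-c|u-w|}\quad\text{for all dual vertices }u,w.
\end{equation}

\subsection{Spinors and their Green function}
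\label{sec:spinors}

We recall the formalism of Kadanoff and Ceva \cite{KC71,Me01,CCK17}, with the details that we need.

Join two corners when they are consecutive sides of a quadrilateral. This gives a plane graph whose faces correspond to the primal vertices, the dual vertices and the quadrilaterals. Consider its double cover which branches around every face. A \emph{spinor} is a function on this cover taking opposite values at the two lifts of each corner.

Put $\psi_e=2\arctan t_e$. A spinor $X$ satisfies the \emph{propagation equation} in the quadrilateral of $e$ if, for each of its sides $a$,
\begin{equation}\label{eq:prop}
 X(a)=\sin\psi_e\,X(a^\bullet)+\cos\psi_e\,X(a^\circ).
\end{equation}
Here $a^\bullet$ and $a^\circ$ are the sides sharing with $a$ its primal and its dual vertex respectively, lifted so as to be adjacent to $a$. We say that $X$ \emph{has source $b$} if \eqref{eq:prop} holds everywhere, except that $X$ takes two values at $b$. These are used in the two quadrilaterals containing $b$, and they differ by $2$.

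Fix a domain $\Lambda$ and set $t_e=0$ for $e\notin H$. On formal sums of finite edge sets, let
\[
 \Dop_e|\gamma\rangle=|\gamma\triangle\{e\}\rangle,\qquad
 \Sop_e|\gamma\rangle=(-1)^{\mathbf 1_{e\in\gamma}}|\gamma\rangle,\qquad
 \langle t|\gamma\rangle=\prod_{e\in\gamma}t_e .
\]
Let $|A\rangle$ be the sum of all finite $\gamma$ with $\partial\gamma=A$. The operators $\Dop_e,\Sop_e$ are involutions and anticommute, while operators attached to different edges commute. Checking the cases $e\in\gamma$ and $e\notin\gamma$ gives
\begin{equation}\label{eq:cov}
 \langle t|=\sin\psi_e\,\langle t|\Dop_e+\cos\psi_e\,\langle t|\Sop_e .
\end{equation}

Consider a walk on corners from $b$ to $a$. Attach $\Dop_e$ to a step $a'\to a'^{\bullet}$ in the quadrilateral of $e$, and $\Sop_e$ to a step $a'\to a'^{\circ}$. Let $O$ be the product of these operators, the last step being on the left. Up to sign, $O$ is the product of the $\Dop_e$ along a dual path from $u_b$ to $u_a$ and of the $\Sop_e$ along a primal path from $x_b$ to $x_a$. For $A=A(\eta)$ define
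\[
 \Gamma^\eta_\Lambda(a,b)=\langle t|O|A\rangle/Z_A .
\]
By \eqref{eq:cov}, this satisfies \eqref{eq:prop} in $a$. Prolonging the walk by a turn around a face has the following effect.
\begin{itemize}
 \item Around a quadrilateral, it applies $(\Dop_e\Sop_e)^2=-1$.
 \item Around a primal vertex $x$, it applies $\prod_{e\ni x}\Dop_e$. This fixes $|A\rangle$, and anticommutes with $O$ exactly when $x\neq x_b$.
 \item Around a dual vertex $u\notin A$, it applies $\prod_{e\ni u}\Sop_e$. This fixes $|A\rangle$, and anticommutes with $O$ exactly when $u\neq u_b$.
\end{itemize}
The two exceptional faces $x_b,u_b$ merge when $b$ is split into two copies, one in each of its quadrilaterals. Hence $\Gamma^\eta_\Lambda(\cdot,b)$ is a spinor with source $b$, with values $\pm1$ at $b$, in any disc that contains $b$ and stays at distance $C$ from $V\setminus\Lambda$. Reversing the walk changes $O$ at most by a sign, so
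\begin{equation}\label{eq:bound}
 |\Gamma^\eta_\Lambda(a,b)|=|\Gamma^\eta_\Lambda(b,a)|\leq Z_{A\triangle\{u_a\}\triangle\{u_b\}}/Z_A .
\end{equation}
If $a=b^\circ$ in the quadrilateral of $e$, then $\Gamma^\eta_\Lambda(a,b)=\mu^\eta_\Lambda(\sigma_e)$.

Since $\Gamma^+_\Lambda(a,b)$ is the expectation of a local function, it has a limit $\Gamma(a,b)$ as $\Lambda\uparrow V$. We call $\Gamma$ the \emph{Green function}. By \eqref{eq:FK} and \eqref{eq:bound},
\begin{equation}\label{eq:Gg}
 |\Gamma(a,b)|\leq g(u_a,u_b).
\end{equation}

\begin{lem}[Green's formula]\label{lem:Green}
Let $U$ be a finite union of quadrilaterals, with two distinct corners $a,b$ in its interior. Let $X$ and $Y$ be spinors on $U$ with sources $b$ and $a$ respectively. Then
\[
 |X(a)-\kappa Y(b)|\leq\frac12\sum_{a'\in\partial U}|X(a')Y(a')|,
\]
where $\kappa=\pm1$ depends only on the lifts and on the signs of the two jumps. If \eqref{eq:E} holds and $U$ lies in a disc at distance $C$ from $V\setminus\Lambda$, then
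\begin{equation}\label{eq:Green}
 |\Gamma^\eta_\Lambda(a,b)-\Gamma(a,b)|\leq\frac12\sum_{a'\in\partial U}|\Gamma^\eta_\Lambda(a',b)\,\Gamma(a',a)|.
\end{equation}
\end{lem}

\begin{proof}
Number the sides of a quadrilateral cyclically. Equation \eqref{eq:prop} says that $(X_2,X_4)$ is obtained from $(X_1,X_3)$ by a rotation, so $X_1Y_1+X_3Y_3=X_2Y_2+X_4Y_4$. In other words $XY$ is a closed $1$-form, corners being oriented from primal to dual. Sum over the quadrilaterals of $U$. All interior corners cancel except $a$ and $b$, which contribute $\pm2X(a)$ and $\pm2Y(b)$. This proves the first claim.

Take $Y=\Gamma(\cdot,a)$. With $X=\Gamma(\cdot,b)$ and $U$ growing to the plane, \eqref{eq:E} and \eqref{eq:Gg} give $\kappa Y(b)=\Gamma(a,b)$. With $X=\Gamma^\eta_\Lambda(\cdot,b)$ we then obtain \eqref{eq:Green}.
\end{proof}

\subsection{Exponential functions}
\label{sec:expo}

Let now $G$ be isoradial. A \emph{train-track} is a maximal chain of rhombi glued along parallel sides. Each corner belongs to exactly one train-track. A shortest path of $G^\diamond$ crosses once each train-track separating its endpoints, and crosses no other. The directions of its steps lie in an open half-circle \cite[Lem.~17]{BdT11}.

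These directions lie in fact in an interval of length $\pi-2\varepsilon$. Indeed, consider the two extreme steps. If their train-tracks cross, the steps span a rhombus and the claim follows. Otherwise, the far side of one train-track is disjoint from the near side of the other. Each side of a train-track contains a cone of half-opening $2\varepsilon$ around the direction in which it is entered. Two such cones can be disjoint only if the steps make an angle at most $\pi-4\varepsilon$.

From now on directions are multiplied by $2K/\pi$, so that a half-turn is $2K$. For $v\in\mathbb C$ put
\[
 \Ex_\alpha(v)=\frac{1}{\sqrt{k'}}\dn\Bigl(\frac{v-\alpha}{2}\Bigr),\qquad
 \Ex_{(x,y)}(v)=\prod_j\Ex_{\alpha_j}(v),
\]
where the $\alpha_j$ are the directions of the steps of a path of $G^\diamond$ from $x$ to $y$. The path is irrelevant because $\Ex_{\alpha+2K}=1/\Ex_\alpha$. For $x,y\in V$, this is the function $\mathsf e_{(y,x)}(v+2iK')$ of \cite{BdTR17}. For real $v$, these are the functions shown in \cite{BR22} to be the minimal harmonic ones. Define
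\[
 \tau(x,y)=\max_{v\in\RR}\log\Ex_{(x,y)}(v).
\]
This function is symmetric, as one sees by shifting $v$ by $2K$, and it satisfies the triangle inequality. Taking for $v$ the middle of the interval of steps gives $c|x-y|\leq\tau(x,y)\leq C|x-y|$. Likewise, the graph distance in $G^\diamond$ is comparable to the Euclidean distance.

\section{Main results and proofs}
\label{sec:main}

\subsection{Statements}
\label{sec:statements}

\begin{thm}[classification of the Gibbs measures]\label{thm:1}
Let $G$ be an isoradial graph with bounded angles, with the couplings \eqref{eq:J} for some $k\in(0,1)$. Then $\mu^+\neq\mu^-$, and every Gibbs measure is a convex combination of $\mu^+$ and $\mu^-$.
\end{thm}

\begin{thm}[finite-volume estimate]\label{thm:2}
In the setting of Theorem~\ref{thm:1}, let $x_0\in V$ and $R\geq1$. Let $\Lambda$ be a finite set containing all vertices within distance $R$ of $x_0$, and let $\eta$ be any boundary condition. There is $\alpha\in[0,1]$ such that, for all $\rho>0$ and all sets $B$ of vertices within distance $\rho$ of $x_0$,
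\[
 \bigl|\mu^\eta_\Lambda(\sigma_B)-\alpha\mu^+_\Lambda(\sigma_B)-(1-\alpha)\mu^-_\Lambda(\sigma_B)\bigr|\leq \frac{C(k,\varepsilon,\rho)}{\sqrt R}.
\]
\end{thm}

\begin{thm}[criterion for planar ferromagnets]\label{thm:3}
For a regular planar model satisfying \eqref{eq:E}, the following are equivalent:
\begin{enumerate}
 \item[(i)] every Gibbs measure is a convex combination of $\mu^+$ and $\mu^-$;
 \item[(ii)] $\Theta(u,w)\to\infty$ as $\min(|u-o|,|w-o|)\to\infty$.
\end{enumerate}
\end{thm}

Condition (ii) does not depend on $o$. Indeed, by the FKG inequality, moving $o$ changes $\Theta$ by a bounded factor.

\subsection{Proofs}

The next two propositions are proved in Sections~\ref{sec:energy} and~\ref{sec:iso}.

\begin{prop}\label{prop:energy}
Consider a regular planar model satisfying \eqref{eq:E}. Then $\mu^+_\Lambda(\sigma_x)\geq c$ for all $\Lambda$ and $x$. Further, let $a,b$ be two sides of the quadrilateral of an edge $e$, with a common dual vertex $o$. Set
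\[
 \Xi(R)=\max\frac{|\Gamma(a',a)\,\Gamma(b',b)|}{g(u_{a'},u_{b'})},
\]
the maximum being over the corners $a',b'$ whose dual vertices are at distance between $R/2$ and $5R$ from $o$. If $R\geq C$ and $\Lambda$ contains all vertices within distance $CR$ of $o$, then for every $\eta$,
\[
 |\mu^\eta_\Lambda(\sigma_e)-\mu^+(\sigma_e)|\leq C\,\Xi(R)+Ce^{-cR}.
\]
\end{prop}

\begin{prop}\label{prop:iso}
In the setting of Theorem~\ref{thm:1}, condition \eqref{eq:E} holds. Moreover, for distinct corners $a,b$ and dual vertices $u,w$,
\[
 |\Gamma(a,b)|\leq\frac{C\,e^{-\tau(u_a,u_b)}}{\sqrt{1+|u_a-u_b|}},\qquad
 g(u,w)\geq\frac{c\,e^{-\tau(u,w)}}{\sqrt{1+|u-w|}}.
\]
\end{prop}

To pass from edges to general local functions we use an inequality of Lebowitz \cite{Le77}. With $\delta(B)=\mu^+_\Lambda(\sigma_B)-\mu^\eta_\Lambda(\sigma_B)$, it states that for $B,B'\subset\Lambda$,
\begin{equation}\label{eq:Leb}
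 \bigl|\mu^+_\Lambda(\sigma_{B'})\,\mu^\eta_\Lambda(\sigma_B\sigma_{B'})-\mu^\eta_\Lambda(\sigma_{B'})\,\mu^+_\Lambda(\sigma_B\sigma_{B'})\bigr|\leq\delta(B).
\end{equation}

\begin{lem}\label{lem:Leb}
Consider a regular planar model satisfying \eqref{eq:E}. Suppose that $\Lambda$ contains all vertices within distance $\rho+C$ of $x_0$, and that $\delta(e)\leq\delta$ for all edges between these vertices. Define $\alpha\in[0,1]$ by $\mu^\eta_\Lambda(\sigma_{x_0})=(2\alpha-1)\mu^+_\Lambda(\sigma_{x_0})$. Then, for $B$ within distance $\rho$ of $x_0$,
\[
 \bigl|\mu^\eta_\Lambda(\sigma_B)-\alpha\mu^+_\Lambda(\sigma_B)-(1-\alpha)\mu^-_\Lambda(\sigma_B)\bigr|\leq C_\rho\,\delta .
\]
\end{lem}

\begin{proof}
For $B'=e$, the left-hand side of \eqref{eq:Leb} is
\[
 \bigl|\delta(e)\,\mu^+_\Lambda(\sigma_B\sigma_e)-\mu^+_\Lambda(\sigma_e)\,\delta(B\triangle e)\bigr|.
\]
Since $\mu^+_\Lambda(\sigma_e)\geq\tanh J_e$, we get $\delta(B\triangle e)\leq C(\delta(B)+\delta(e))$. A set $B$ of even size is a symmetric difference of boundedly many of the edges considered. Hence $0\leq\delta(B)\leq C_\rho\delta$, which is the claim for such $B$.

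If $|B|$ is odd, apply \eqref{eq:Leb} to the sets $B\triangle\{x_0\}$ and $\{x_0\}$, and divide by $\mu^+_\Lambda(\sigma_{x_0})\geq c$. This gives $|\mu^\eta_\Lambda(\sigma_B)-(2\alpha-1)\mu^+_\Lambda(\sigma_B)|\leq C_\rho\delta$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:2}]
For $u,w$ at distance between $R/2$ and $5R$ from $o$, the triangle inequality for $\tau$ and Proposition~\ref{prop:iso} give
\[
 \Xi(R)\leq C\max_{u,w}\frac{R^{-1}\,e^{-\tau(u,o)-\tau(o,w)}}{R^{-1/2}\,e^{-\tau(u,w)}}\leq \frac{C}{\sqrt R}.
\]
We may assume that $R$ is large compared with $\rho$. Apply Proposition~\ref{prop:energy}, with $cR$ in place of $R$, to the boundary conditions $\eta$ and $+$. It yields $\delta(e)\leq CR^{-1/2}$ for all edges within distance $\rho+C$ of $x_0$. Lemma~\ref{lem:Leb} concludes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
The states $\mu^\pm$ differ because $\mu^+(\sigma_x)\geq c$. Let $\mu$ be a Gibbs measure, and let $\Lambda_R$ be the set of vertices within distance $R$ of $x_0$. Integrate the estimate of Theorem~\ref{thm:2} over $\eta$ with respect to $\mu$. We obtain $\alpha_R\in[0,1]$ such that, for every finite $B$,
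\[
 \mu(\sigma_B)-\alpha_R\,\mu^+_{\Lambda_R}(\sigma_B)-(1-\alpha_R)\,\mu^-_{\Lambda_R}(\sigma_B)\longrightarrow0 .
\]
Passing to a subsequence along which $\alpha_R$ converges gives \eqref{eq:AH}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:3}]
Assume (ii). By \eqref{eq:Gg}, $\Xi(R)\to0$ for every edge. Proposition~\ref{prop:energy} and Lemma~\ref{lem:Leb} then give the estimate of Theorem~\ref{thm:2} with an error $o(1)$, uniformly in $\eta$. The previous proof yields (i).

Conversely, suppose that (i) holds and that $\Theta(u_n,w_n)\leq M'$ for some $u_n,w_n\to\infty$. By \eqref{eq:E}, $u_n\neq w_n$ for large $n$. The FKG inequality shows that for large enough domains $\Lambda_n\uparrow V$,
\begin{equation}\label{eq:pinned}
 \phi_{\Lambda_n}(o\lra u_n\mid u_n\lra w_n)\geq\frac1{2M'} .
\end{equation}
Sample $\gamma_n$ in the dual graph of $\Lambda_n$, with $\partial\gamma_n=\{u_n,w_n\}$ and weight $\prod_{e\in\gamma_n}t_e$. In any fixed disc and for large $n$, it is the set of contours of a spin configuration. We choose the global sign of this configuration uniformly. Its conditional laws in the disc are those of the Ising model, so subsequential limits are Gibbs measures.

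By (i), $\gamma_n$ therefore has the same local limit as the contours of $\mu^+_{\Lambda_n}$. Adding independent edges, we see that $\phi_{\Lambda_n}(\,\cdot\mid u_n\lra w_n)$ has the same local limit as $\phi_{\Lambda_n}$. Under this limit, \eqref{eq:E} shows that $o$ is joined to distance $r$ with a probability tending to $0$ as $r\to\infty$. This contradicts \eqref{eq:pinned}.
\end{proof}

\subsection{Examples}

Theorem~\ref{thm:1} applies to the rhombic Penrose tilings. It also applies to the graphs of \cite{BR22} made of several homogeneous cones, or of waves of growing size.

Another example is the square grid of rhombi with arbitrary sequences of row and column directions, subject only to the bound on the angles. This is an Ising model on $\ZZ^2$ with non-periodic couplings. Changing one direction creates a straight defect line. Unlike the weak row of \cite{Ab81}, this line never traps an interface.

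We do not treat \emph{constant} couplings on a Penrose graph. For them, wherever \eqref{eq:E} holds, Theorem~\ref{thm:3} reduces the question to the two-point estimate (ii).

\section{The energy of an edge under arbitrary boundary conditions}
\label{sec:energy}

In this section the model is regular and satisfies \eqref{eq:E}. Let $\Lambda(r)$ consist of the vertices within distance $r$ of $o$, together with the finite components of their complement. This is a domain. It lies within distance $r+C$ of $o$, and at most $Cr$ edges leave it.

\begin{lem}\label{lem:clusters}
Let $\Lambda$ be a domain.
\begin{enumerate}
 \item[(a)] Let $u\in H$, and condition $\phi_\Lambda$ on the edges with no endpoint within distance $r$ of $u$. Then $u$ is joined to distance more than $r$ with probability at most $Ce^{-cr}$.
 \item[(b)] $\mu^+_\Lambda(\sigma_x)\geq c$ for all $x$.
 \item[(c)] Fix $L\geq1$ and take $\Lambda=\Lambda(LR)$. Let $N$ be the number of vertices of $H$ lying in clusters of diameter at least $R/2$. For $R\geq C_L$ and every $A=A(\eta)$, we have $\phi_\Lambda(N^2\mid\FF_A)\leq C_LR^2$.
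\end{enumerate}
\end{lem}

\begin{proof}
(a) The probability is largest when all vertices beyond distance $r$ are wired. It is then the magnetization at $u$ of the dual Ising model in the disc, in a field $h_w\leq C$ carried by the vertices near the boundary circle. By the GHS inequality \cite{GHS70}, the magnetization is concave under scaling of the field. It is therefore at most $\sum_wh_wg(u,w)\leq Ce^{-cr}$.

(b) By duality, $\mu^+_\Lambda(\sigma_x)$ is the $\phi_\Lambda$-probability that no open circuit surrounds $x$. No such circuit exists if all dual edges near $x$ are closed and no further dual vertex $w$ is joined to distance $|w-x|/2$. By (a) and the FKG inequality, this has probability at least $c$.

(c) Partition the plane into squares whose side $r$ is a large constant. Let $\mathcal S$ be the set of squares containing a vertex counted by $N$. Among any $m$ squares, at least $m/100$ are at mutual distance $9r$ or more. By (a), $m$ given squares thus all belong to $\mathcal S$ with probability at most $(Cr^2e^{-cr})^{m/100}$.

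Call two squares adjacent if they touch. Each component of $\mathcal S$ has at least $R/(Cr)$ elements. So if $|\mathcal S|=m$, there are at most $Crm/R$ components. For large $R$, a root in each of them can be chosen in at most $(C_LR^2)^{Crm/R}\leq2^m$ ways. Exploring from the roots leaves at most $2^{8m}$ possibilities for $\mathcal S$. Hence $\phi_\Lambda(|\mathcal S|=m)\leq e^{-m}$ if $r$ is large enough.

Changing the boundary condition affects at most $C_LR$ edges, so $\phi_\Lambda(\FF_A)=Z_A/Z_\emptyset\geq e^{-C_LR}$. Therefore $\phi_\Lambda(|\mathcal S|=m\mid\FF_A)\leq e^{C_LR-m}$. Since $N\leq Cr^2|\mathcal S|$, the claim follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:energy}]
The first assertion follows from Lemma~\ref{lem:clusters}(b) and monotonicity in $\Lambda$. For the second, we may condition on the spins outside a smaller set. It thus suffices to treat $\Lambda=\Lambda(LR)$, for a large constant $L$. Write $\phi=\phi_\Lambda$, $\Gamma^\eta=\Gamma^\eta_\Lambda$ and $A=A(\eta)$.

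Let $u,w$ be dual vertices within distance $5R$ of $o$. In a larger domain, condition on the clusters of the vertices incident to edges outside $H$. Comparison of boundary conditions and Lemma~\ref{lem:clusters}(a) give
\[
 g(u,w)\leq\phi(u\lra w)+Ce^{-c(L-6)R}.
\]
Opening a dual path shows that $g(u,w)\geq e^{-CR}$, with $C$ independent of $L$. We fix $L$ so large that $\phi(u\lra w)\geq g(u,w)/2$.

By the FKG inequality,
\[
 \phi(\FF_{A\triangle\{u\}\triangle\{w\}})\,\phi(u\lra w)
 \leq\phi(\FF_{A\triangle\{u\}\triangle\{w\}}\cap\{u\lra w\})
 =\phi(\FF_A\cap\{u\lra w\}).
\]
Together with \eqref{eq:FK} and \eqref{eq:bound}, this shows that for corners $a',b'$ with dual vertices $u,w$,
\begin{equation}\label{eq:growth}
 |\Gamma^\eta(b',a')|\leq\frac{2\,\phi(u\lra w\mid\FF_A)}{g(u,w)} .
\end{equation}

Let $U_s$ be the union of the quadrilaterals whose edge has an endpoint within distance $s$ of $o$. The corners of $\partial U_s$ are at distance $s+O(1)$ from $o$. Take integers $s\in[R,2R]$ and $s'\in[3R,4R]$. We use \eqref{eq:Green} in $U_s$, then the symmetry in \eqref{eq:bound}, and then \eqref{eq:Green} in $U_{s'}$ for the pair $(b,a')$:
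\begin{align*}
 |\mu^\eta_\Lambda(\sigma_e)-\mu^+(\sigma_e)|
 &\leq\frac12\sum_{a'\in\partial U_s}|\Gamma(a',a)|\,|\Gamma^\eta(b,a')|\\
 &\leq\sum_{a'\in\partial U_s}|\Gamma(a',a)|\Bigl(|\Gamma(b,a')|+\sum_{b'\in\partial U_{s'}}|\Gamma(b',b)|\,|\Gamma^\eta(b',a')|\Bigr).
\end{align*}
The terms containing $\Gamma(b,a')$ contribute at most $Ce^{-cR}$, by \eqref{eq:E}. In the others we insert \eqref{eq:growth}.

Now average over $s$ and $s'$. Each dual vertex occurs for boundedly many radii, and $|u_{a'}-u_{b'}|\geq R/2$. Hence
\begin{align*}
 |\mu^\eta_\Lambda(\sigma_e)-\mu^+(\sigma_e)|
 &\leq Ce^{-cR}+\frac{C\,\Xi(R)}{R^2}\sum_{|u-w|\geq R/2}\phi(u\lra w\mid\FF_A)\\
 &\leq Ce^{-cR}+\frac{C\,\Xi(R)}{R^2}\,\phi(N^2\mid\FF_A).
\end{align*}
Lemma~\ref{lem:clusters}(c) completes the proof.
\end{proof}

\section{The Green function on isoradial graphs}
\label{sec:iso}

We now prove Proposition~\ref{prop:iso}. For the couplings \eqref{eq:J} we have
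\[
 \sin\psi_e=\cn\theta_e,\qquad\cos\psi_e=\sn\theta_e,\qquad\psi_e=\tfrac\pi2-\am\theta_e .
\]

\subsection{Exponential decay}

Lis \cite{Li19} proves exponential decay in a closely related setting. We give a direct argument for \eqref{eq:E}, which is a strict form of the superharmonicity computation of Chelkak and Smirnov \cite{CS12}.

The function $\am$ is strictly concave on $[0,K]$ and $\am K=\pi/2$, so $\am\theta_e\geq\overline\theta_e+c$. Around a dual vertex $p$, the angles $\frac\pi2-\overline\theta_e$ add up to $\pi$. Therefore
\begin{equation}\label{eq:deficit}
 \sum_{e\ni p}\psi_e\leq\pi-c .
\end{equation}

Fix a domain $\Lambda$ and distinct $u,w\in H$. Choose a corner $b$ with $u_b=u$, and a vertex $y$ of the face $w$. Let $\Sop$ be the product of the $\Sop_e$ along a primal path from $x_b$ to $y$. To a walk from $b$ to $a$, with operator $O$, associate
\[
 X(a)=\langle t|O\,\Sop|\emptyset\rangle/Z_\emptyset .
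\]
As in Section~\ref{sec:spinors}, this depends on the walk only through a sign. It satisfies \eqref{eq:prop}, with $\psi_e=0$ for $e\notin H$, and it changes sign on turning around any dual vertex other than $u$. Also $|X(a)|\leq\phi_\Lambda(u\lra u_a)$. Equality holds when $x_a=y$, because the operators $\Sop_e$ then form a cycle, which fixes $|\emptyset\rangle$. Let $m(p)$ be the maximum of $|X|$ over the corners at $p$.

Let $e=pp'$ be an edge of $H$ with primal endpoints $x,x'$. Let $X_1,X_2$ be the values of $X$ at adjacent lifts of $(x,p)$ and $(x',p)$. By \eqref{eq:prop},
\[
 Q_e(p):=\frac{(X_1^2+X_2^2)\cos\psi_e-2X_1X_2}{\sin\psi_e}
 =\tan\psi_e\,\bigl(X(x,p')^2-X(x,p)^2\bigr).
\]
Thus $Q_e(p')=-Q_e(p)$ and $|Q_e(p)|\leq Cm(p)^2$. Moreover $Q_e(p)=\int_0^{\psi_e}(f'^2-f^2)$, where $f''=-f$, $f(0)=X_1$ and $f(\psi_e)=X_2$. For an edge $e\notin H$, equation \eqref{eq:prop} gives $X_1=X_2$.

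For $p\neq u$, we can therefore concatenate these functions around $p$ into a continuous antiperiodic function $f$. By \eqref{eq:deficit}, its antiperiod $\ell$ is at most $\pi-c$. Wirtinger's inequality gives $\int f^2\leq(\ell/\pi)^2\int f'^2$, and antiperiodicity gives $\max f^2\leq C\int f'^2$. Hence
\[
 \sum_{e\in H,\ e\ni p}Q_e(p)\geq c\,m(p)^2\qquad(p\neq u).
\]
Multiply by $\lambda(p)=e^{\delta|p-u|}$ and sum over $p$. Since $m(u)\leq1$, we get
\[
 c\sum_p\lambda(p)m(p)^2-C\leq\sum_{e=pp'\in H}\bigl(\lambda(p)-\lambda(p')\bigr)Q_e(p)\leq C\delta\sum_p\lambda(p)m(p)^2 .
\]
For small $\delta$ it follows that $\phi_\Lambda(u\lra w)^2\leq m(w)^2\leq Ce^{-\delta|u-w|}$. This proves \eqref{eq:E}.

\subsection{A contour integral}

Formulas of the following type go back to Kenyon \cite{Ke02}, and appear for this model in \cite{BdTR19,CIM23}. We derive the one we need.

Let $\alpha_a$ be the direction of $u_a-x_a$. A lift of $a$ to the double cover amounts to a choice of $\alpha_a$ modulo $8K$. Adjacent lifts are those whose directions can be chosen to differ by less than $2K$. For $y\in V$ and $v\in\mathbb C$, we claim that the spinor
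\[
 a\longmapsto\Ex_{(y,x_a)}(v)\,\cn\Bigl(\frac{v-\alpha_a}{2}\Bigr)
\]
satisfies \eqref{eq:prop}.

Indeed, let a rhombus have corners $(x,u)$ and $(x,u')$ of directions $\alpha$ and $\beta=\alpha+2\theta_e$. Its other corners $(x',u')$ and $(x',u)$ have directions $\alpha+2K$ and $\beta-2K$. Put $z=\frac{v-\alpha}2$ and $z'=\frac{v-\beta}2$. After division by $\Ex_{(y,x)}(v)$, the four values are
\[
 \cn z,\qquad\cn z',\qquad\sn z\dn z',\qquad-\dn z\sn z'.
\]
Since $z-z'=\theta_e$, the equations at the first two corners are cases of the identity
\[
 \cn(r+s)=\cn r\cn s-\sn r\sn s\dn(r+s).
\]
The other two follow by exchanging $x$ and $x'$.

For corners $a,b$ consider
\[
 I_{ab}(v)=\Ex_{(x_b,x_a)}(v)\,\cn\Bigl(\frac{v-\alpha_a}2\Bigr)\sd\Bigl(\frac{v-\alpha_b}2\Bigr).
\]
This function has periods $4K$ and $4iK'$. Let $\alpha_1,\dots,\alpha_n$ be the directions, from $b$ to $a$, of the train-tracks that separate $a$ from $b$ and contain neither. Let $\alpha'$ be the direction along $b$ pointing to the side of its train-track that contains $a$. Let $\alpha''$ be the direction along $a$ pointing to the side of its train-track that does not contain $b$. If $a$ and $b$ lie on the same train-track, let $\alpha',\alpha''$ be the two opposite directions along them.

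Using $\cn(z+K)=-k'\sd z$ and $\sd(z+K)=\cn z/k'$, we find in all cases
\begin{equation}\label{eq:factor}
 I_{ab}(v)=f(v)\prod_{j=1}^n\Ex_{\alpha_j}(v),\qquad
 f(v)=C_0\,f_1\Bigl(\frac{v-\alpha'}2\Bigr)f_2\Bigl(\frac{v-\alpha''}2\Bigr).
\end{equation}
Here $f_1,f_2\in\{\sn,\cn\}$ and $c\leq|C_0|\leq C$. If $b$ and $a$ are the first and last edges of a shortest path between two primal vertices, then $f_1=f_2=\sn$.

The poles of $I_{ab}$ lie in $2iK'+\Pi_{ab}$, where $\Pi_{ab}=\{\alpha',\alpha'',\alpha_1,\dots,\alpha_n\}\subset\RR/4K\ZZ$. For a given $b$ and a given rhombus, the sets $\Pi_{ab}$ of its four sides $a$ lie in a common closed half-circle. To see this, distinguish two cases.
\begin{itemize}
 \item Suppose that no train-track contains both $b$ and the rhombus. Then all these directions are steps of one shortest path. It runs from the endpoint of $b$ farthest from the rhombus to the vertex of the rhombus farthest from $b$.
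 \item Otherwise, they are the two directions across the common train-track, and steps taken along it in a fixed sense.
\end{itemize}

For $a\neq b$, the complement of $\Pi_{ab}$ has exactly one arc of length at least $2K$. Choose $v_0$ in this arc and define
\[
 \widetilde\Gamma(a,b)=\frac{k^2}{2\pi i}\int_{v_0-2iK'}^{v_0+2iK'}I_{ab}(v)\,\ud v .
\]
For $a=b$ there are two such arcs, and the two rhombi containing $b$ select one each. In every rhombus the same $v_0$ serves for all four sides, so $\widetilde\Gamma(\cdot,b)$ satisfies \eqref{eq:prop}.

Finally, $I_{bb}(v)=-2k^{-2}\frac{\ud}{\ud v}\log\dn\frac{v-\alpha_b}{2}$ has residues $\pm2k^{-2}$. The two values at $b$ therefore differ by $2$, and $\widetilde\Gamma(\cdot,b)$ is a spinor with source $b$.

\subsection{The saddle point}

We follow the method of \cite[Thm~14]{BdTR17} and \cite{BR22}, taking care that the estimates are uniform over all configurations of directions.

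Let $n\geq1$ in \eqref{eq:factor}. By Section~\ref{sec:expo} and the bound on the angles, $\Pi_{ab}$ lies in an interval of length $2K$, and the $\alpha_j$ are at distance at least $c$ from its ends. Let $\omega$ maximize $\sum_j\log\Ex_{\alpha_j}$ on $\RR$, and let $\tau_0$ be the maximum. Then $|\tau_0-\tau(u_a,u_b)|\leq C$.

Each $\Ex_{\alpha_j}(v)$ is a strictly decreasing function of the distance from $v$ to $\alpha_j$ on the circle. Hence $\omega$ lies between the two extreme $\alpha_j$. Otherwise, unless all the $\alpha_j$ coincide (in which case the claim is clear), reflecting $\omega$ in one of the two extreme directions would increase the sum.

We may thus take $v_0=\omega+2K$, which is at distance at least $c$ from $\Pi_{ab}$. On the contour, $f$ and $f'$ are bounded. If $f_1=f_2=\sn$, then also $|f(v_0)|\geq c$.

Put $\zeta_j=\frac{\omega-\alpha_j}2$ and $s(\zeta)=\sn\zeta\cd\zeta$. As $\omega$ is a critical point,
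\begin{equation}\label{eq:crit}
 \sum_js(\zeta_j)=0 .
\end{equation}
For real $t$, let $W=k^2\scj^2(\frac t2\vert k')$. The identity
\[
 \dn(z+z')\dn(z-z')=\frac{\dn^2z-k^2\cn^2z\sn^2z'}{1-k^2\sn^2z\sn^2z'},
\]
applied with $z=\zeta_j+K$ and $z'=it/2$, gives
\[
 \Bigl|\prod_j\Ex_{\alpha_j}(v_0+it)\Bigr|=\exp\Bigl(-\tau_0-\frac12\sum_jh_W(\zeta_j)\Bigr),\qquad
 h_W=\log\frac{1+W\cd^2}{1+W\sn^2}.
\]

Both $h_W$ and $s$ change sign under $\zeta\mapsto\zeta+K$. On $(0,K/2)$, the function $h_W$ is positive and decreasing. The function $s$ is positive and increasing there, by Landen's transformation. The ratio $h_W/s$ is odd about $K/2$, so it is strictly decreasing on $(0,K)$.

Choose $\zeta_*\in[c,K-c]$ such that all $\zeta_j$ lie in $[\zeta_*-K+c,\zeta_*-c]$. By the above,
\[
 h_W(\zeta)-\frac{h_W(\zeta_*)}{s(\zeta_*)}\,s(\zeta)>0\qquad\text{for }\zeta_*-K<\zeta<\zeta_* .
\]
The same holds for the limits of $(1+1/W)h_W$ as $W\to0$ and as $W\to\infty$, namely $\cd^2-\sn^2$ and $\log(\cd^2/\sn^2)$. By compactness, the left-hand side is at least $cW/(1+W)$ at every $\zeta_j$. Summing over $j$ and using \eqref{eq:crit}, we obtain
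\begin{equation}\label{eq:gauss}
 \Bigl|\prod_j\Ex_{\alpha_j}(v_0+it)\Bigr|\leq e^{-\tau_0-cnt^2}\qquad(|t|\leq2K').
\end{equation}

Near $t=0$, the logarithm of the product is $-\tau_0-\beta nt^2+O(n|t|^3)$ with $\beta$ real. We have $\beta\leq C$, and $\beta\geq c$ by \eqref{eq:gauss}. Laplace's method gives
\begin{equation}\label{eq:asymp}
 \widetilde\Gamma(a,b)=\frac{k^2\,e^{-\tau_0}}{2\sqrt{\pi\beta n}}\bigl(f(v_0)+o(1)\bigr)\qquad(n\to\infty),
\end{equation}
uniformly in the graph and in the corners.

\begin{proof}[End of the proof of Proposition~\ref{prop:iso}]
Both $\Gamma(\cdot,a)$ and $\widetilde\Gamma(\cdot,b)$ decay exponentially, by \eqref{eq:E} and \eqref{eq:gauss} respectively. Lemma~\ref{lem:Green}, with $U$ growing to the plane, gives $|\Gamma(a,b)|=|\widetilde\Gamma(a,b)|$. The upper bound of the proposition now follows from \eqref{eq:gauss}. It is trivial for bounded $n$, since $|\Gamma|\leq1$.

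For the lower bound we may assume that $|u-w|$ is large. Choose vertices $x$ and $y$ on the faces $u$ and $w$. Let $b$ and $a$ be the first and last edges of a shortest path of $G^\diamond$ from $y$ to $x$. Then $f_1=f_2=\sn$, so \eqref{eq:Gg} and \eqref{eq:asymp} give
\[
 g(u_a,u_b)\geq c\,|u-w|^{-1/2}e^{-\tau(u,w)} .
\]
Boundedly many dual edges join $u$ to $u_a$ and $w$ to $u_b$. By the FKG inequality, $g(u,w)\geq c\,g(u_a,u_b)$.
\end{proof}

\end{document}
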